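\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\so}{{\cal O}}
\newcommand{\ch}{{\cal H}}
\newcommand{\cm}{{\cal M}}
\newcommand{\pnc}{{\cal N}}
\newcommand{\ce}{{\cal E}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof} }
\newcommand{\done}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corr}{Corollary}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{Cauchy horizon stability and instability in self-similar collapse: scalar radiation from regular initial data.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Scalar waves with arbitrary smooth initial data are followed up to a non-degenerate Cauchy horizon in smooth, spherically symmetric, self-similar collapse. Every wave is continuous at the horizon. All waves are H\"older continuous there if and only if the past of the singularity contains no photon cone, the self-similar analogue of a photon sphere. Without such a cone, finitely many modes decide whether the flux is finite. With one, generic waves have unbounded flux and infinite local energy. This is shown to happen in space-times obeying the dominant energy condition.
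\end{abstract}
\maketitle

\section{Introduction}

Many of the known naked singularities occur in spherically symmetric self-similar collapse \cite{OP,chr}. A natural test of cosmic censorship is to ask whether the associated Cauchy horizon $\ch$ survives perturbation, and the simplest perturbation is a massless scalar field $\Phi$. Nolan and Waters \cite{NW} examined separated solutions $v^nH(v/r)Y_{lm}$ with $\re n>0$, a range which they selected by a condition on the past null cone $\pnc$ of the singularity. They concluded that, under the dominant energy condition, a field with finite flux on $\pnc$ has finite flux on $\ch$. Nolan \cite{N} removed the separation in $v$ and bounded each multipole of the field and of its flux. His data are posed on a surface which ends at the singularity, so their behaviour there is a hypothesis. Related results exist for gravitational perturbations \cite{grav}.

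More recent work has addressed the interior of $\pnc$. Singh \cite{singh} obtained bounds there for waves on Christodoulou's solutions of small mass, and the stability of these solutions is studied in \cite{SZ}. For nonlinear waves in flat space, Kadar and Kehrberger \cite{KK} reach the Cauchy horizon given suitable decay on $\pnc$. To our knowledge, the behaviour at $\ch$ of a wave with regular Cauchy data on a general self-similar background has not been determined.

We determine it here for smooth backgrounds with a non-degenerate Cauchy horizon. We assume no smallness and no energy condition, and the wave is an arbitrary smooth solution, containing all multipoles. The outcome depends on whether there is a {\em photon cone}: a time-like cone inside $\pnc$ ruled by null geodesics that spiral into the singularity.
\begin{itemize}
\item Every wave extends continuously to $\ch$ (Theorem 1).
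\item If there is no photon cone, every wave is H\"older continuous at $\ch$, and is $C^1$ there after subtraction of an element of a fixed finite dimensional space (Theorem 2). An explicit inequality on the metric ensures that all waves have finite flux (Corollary 1).
\item If there is a photon cone, a generic wave is nowhere H\"older continuous on $\ch$, and has unbounded flux and infinite local energy (Theorem 3).
\item Photon cones occur in space-times satisfying all the hypotheses of \cite{NW} (Proposition 2).
\end{itemize}
Thus the conclusion of \cite{NW} does not extend to general solutions. The interpretation is that radiation held near a photon cone is blue-shifted as the cone contracts, and leaks out late along rays that run close to $\ch$.

Several ideas are borrowed from the theory of compact objects. Kehle \cite{kehle} showed that stable trapping leads to continuity with infinite energy at the Reissner--Nordstr\"om--AdS Cauchy horizon, and Keir \cite{keir} showed that it leads to slow decay on ultracompact stars. The relation between decay rate and regularity at a Cauchy horizon is that of Hintz and Vasy \cite{HV}. We also use integration of a solution in time \cite{wald}, the red-shift estimate \cite{DR}, and its improvement under differentiation \cite{vasy,warnick}.

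Section II describes the space-times and the wave equation. In Section III we derive an inequality on $\pnc$, valid on every background considered, and carry it to $\ch$. Sections IV and V treat the two alternatives. The examples are constructed in the appendix.

\section{The space-times and the wave equation.}

Let $(\cm,g)$ be the part of a smooth, spherically symmetric, self-similar space-time which precedes the Cauchy horizon. Label the outgoing null cones by $p$, where $-e^{-p}$ is the proper time at which a cone leaves the axis, measured from the scaling origin $\so$. Then
\be
g=r^2\left(-W(\sigma)\,dp^2+2\,dp\,d\sigma+d\Omega^2\right),\qquad r=e^{-p}R(\sigma),\label{metric}
\ee
with $p\in\mathbb R$ and $\sigma>\sigma_c$. The homothety is $T=\partial_p$. A prime will denote $\partial_\sigma$. With $\beta=-R'/R$, the ratio $\mu$ of twice the Misner--Sharp mass to $r$ is given by
\be 1-\mu=g^{ab}\nabla_ar\nabla_br=\beta(2+W\beta).\label{mu}\ee
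Our assumptions are these.
\begin{itemize}
\item[(A1)] $\sigma=\infty$ is a regular time-like axis.
\item[(A2)] $W>0$ for $\sigma>0$, $W<0$ for $\sigma_c<\sigma<0$, and $W'(0)>0$. Thus $\pnc$ is $\sigma=0$.
\item[(A3)] No sphere with $\sigma\geq0$ is trapped or marginally trapped. Equivalently, $\beta>0$ there.
\item[(A4)] The space-time extends smoothly and self-similarly to $\ch=\{\sigma=\sigma_c\}$, with $r>0$, $W(\sigma_c)=0$ and $\kappa:=-\frac12W'(\sigma_c)>0$.
\end{itemize}
For $\sigma<0$ put $s=\int d\sigma/W$ and $w=2s-p$, so that $g=r^2(W\,dp\,dw+d\Omega^2)$. As $s\to\infty$, $e^{2\kappa s}|W|$ has a positive limit. The functions $U=e^{-\kappa p}$ and $w$ are regular null co-ordinates at $\ch=\{U=0\}$.

The line element of \cite{NW} is
\be -2Ge^{\psi}dv^2+2e^{\psi}dv\,dr+r^2d\Omega^2,\qquad G=\tfrac12(1-\mu)e^\psi,\label{bondi}\ee
where $G$ and $\psi$ depend on $x=v/r$. In these terms
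\be W=2e^\psi x(xG-1),\qquad d\sigma=-e^\psi dx,\qquad \kappa=1+x_c^2\,G_{,x}(x_c),\label{dict}\ee
where $x_c$ is the first positive root of $xG=1$. Hence every smooth space-time of \cite{NW} for which this root is simple satisfies (A1)--(A4), with $W'(0)=2$ and $\kappa<1$.

The function $W$ is the effective potential for null geodesics (cf.\ \cite{OSZ}). We call $\sigma=\sigma_0>0$ a {\em photon cone} if $W'(\sigma_0)=0$.

Let $X$ be the Fr\'echet space of smooth solutions of $\Box\Phi=0$ on $\cm$, with the topology of uniform convergence of all derivatives on compact sets. No condition is imposed at $\so$ or at infinity. For $\phi=r\Phi$ the wave equation reads
\be 2T\phi'+(W\phi')'+\Delta\phi-q\phi=0,\qquad qR=(WR')'-2R',\label{wave}\ee
where $\Delta$ is the Laplacian of the unit sphere. Here $qr$ is the d'Alembertian of $r$ in the metric $r^{-2}g$, so $q$ is smooth up to $\sigma_c$. A multipole satisfies $2T\phi'+P_0\phi=0$, where
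\[ P_\gamma f=(Wf')'-2\gamma f'-(\Lambda+q)f,\qquad \Lambda=l(l+1).\]
Unless indicated, the positive constants $c$, $C$ are independent of $l$.

Along a ray leaving the axis with affine parameter $\lambda$, we have $r=\lambda+O(\lambda^3)$ and $d\sigma\propto d\lambda/r^2$. So $1/\sigma$ is a smooth co-ordinate on the ray, and $\sigma R$, $W/\sigma^2$ and $\sigma q$ are smooth functions of it. Moreover $\sigma\beta\to1$, and $W/\sigma^2\to1$ by (\ref{mu}). We say that $f(\sigma)$ is {\em regular} if it is smooth for $\sigma>\sigma_c$ and $\sigma^{l+1}f$ is smooth in $1/\sigma$ at the axis. The multipoles of $\phi$ are regular for each $p$. A {\em mode} is a solution $e^{-\gamma p}f$ with $f\neq0$ regular and $P_\gamma f=0$. The exponent used in \cite{NW} is $n=\gamma-1$.

\begin{lemma}
(i) For real regular $f$,
\be \ce[f]:=\int_0^\infty\!\left(Wf'^2+(\Lambda+q)f^2\right)d\sigma\geq2\int_0^\infty\!\beta f^2d\sigma,\qquad \int_0^\infty\! Wf'^2d\sigma\leq C\ce[f].\label{pos}\ee
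(ii) Let $h$ be smooth with $\sigma h$ regular, and entire in $\gamma$. For $\gamma$ outside a discrete set not containing $0$, the equation $P_\gamma f=h$ has a unique regular solution. It is meromorphic in $\gamma$, and the orders of its poles are bounded independently of $h$.
\end{lemma}

\pf Integrating by parts and using the definition of $q$ gives
\[\ce[f]=\int_0^\infty\left(WR^2\left((f/R)'\right)^2+(\Lambda+2\beta)f^2\right)d\sigma.\]
This is the first inequality. The second follows because $|q|\leq C\beta$.

The operator $P_\gamma$ has regular singular points at $\sigma=0$, with exponents $0$ and $2\gamma/W'(0)$, and at $1/\sigma=0$, with exponents $l+1$ and $-l$. We apply the method of Frobenius, using finite expansions and a Volterra equation for the remainder. Near each point this yields one homogeneous and one particular solution of the required regularity. They are holomorphic in $\gamma$, apart from simple poles where $2\gamma/W'(0)$ is a positive integer. Matching them is a $2\times2$ linear problem whose determinant is the Wronskian of the two homogeneous solutions. This does not vanish at $\gamma=0$, since a regular solution of $P_0f=0$ has $\ce[f]=0$.\done

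\section{Propagation from $\pnc$ to $\ch$.}

The absence of trapped surfaces is enough to control the field on $\pnc$ all the way to $\so$.

\begin{prop}
For every $\Phi\in X$,
\be \int_{\pnc\cap\{p\geq0\}}r\,\Phi^2\,dr\,d\Omega\ \leq\ \int_{\{p=0,\ \sigma\geq0\}}r\left(\partial_r(r\Phi)\right)^2dr\,d\Omega,\label{univ}\ee
where $\partial_r$ is taken along the cone $p=0$. Equality holds for constant $\Phi$.
\end{prop}

\pf It suffices to treat one multipole. Let $\phi_0=\phi|_{p=0}$ and $\chi=\int_0^p\phi\,dp$, so that $2\phi'+P_0\chi=2\phi_0'$. Multiply by $\phi=T\chi$ and integrate over $\sigma>0$, $0<p<p_1$. By (\ref{pos}),
\[\int_0^{p_1}\phi(p,0)^2dp=-\frac12\ce[\chi(p_1)]-2\int_0^\infty\phi_0'\,\chi(p_1)\,d\sigma\leq\int_0^\infty\frac{\phi_0'^2}{\beta}\,d\sigma.\]
Let $p_1\to\infty$, and use $dr=-r\,dp$ on $\pnc$ and $dr=-r\beta\,d\sigma$ on $p=0$.\done

Next we cross $\pnc$, by a red-shift estimate.

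\begin{lemma}
There is $\delta\in(0,\frac12)$, with $W'>0$ on $[-\delta,\delta]$, for which the following holds. Let $I=[-\delta,\sigma_1]$ with $\sigma_1=0$ or $\delta$, and let $2T\phi'+P_0\phi=h$. Then, with norms in $L^2(I)$,
\[\frac{d}{dp}\|\phi'\|^2+c\|\phi'\|^2+c\,\phi'(p,-\delta)^2\leq C(1+\Lambda)\,\phi(p,\sigma_1)^2+C\|h\|^2.\]
\end{lemma}

\pf Multiplying the equation by $\phi'$ gives
\[T(\phi'^2)+\tfrac12\left(W\phi'^2-\Lambda\phi^2\right)'+\tfrac12W'\phi'^2=(q\phi+h)\phi'.\]
Integrate over $I$, noting that $W(-\delta)<0\leq W(\sigma_1)$. We have $W'(0)>0$ and $\|\phi\|\leq|\phi(p,\sigma_1)|+2\delta\|\phi'\|$, so for small $\delta$ the terms in $\|\phi'\|^2$ on the right can be absorbed.\done

Let $S$ be the space-like surface $\sigma=-\delta$, and normalise $s=0$ there. We write $Z$ for any product of copies of $T$ and of the rotation generators. A function on $S$ is in $H^\infty$ if all its $Z$-derivatives are in $L^2(dp\,d\Omega)$. By the data of $\phi$ on $S$ we mean $(\phi,\phi')|_S$.

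\begin{lemma}
Let $\Phi\in X$. The data of $\phi$ on $S\cap\{p\geq0\}$ are in $H^\infty$. Each multipole of $\phi$ equals $T\chi$ for a regular solution $\chi$, and the data of these solutions also sum to an element of $H^\infty$. All the norms involved are bounded by continuous seminorms of $\Phi$.
\end{lemma}

\pf Put $\|f\|_*^2=\int_{-\delta}^\infty(1+\sigma)f'^2d\sigma$. The proof of Proposition 1, and Lemma 2 with $\sigma_1=0$, give for any regular multipole solution
\be\int_0^\infty\left((\phi^2+\phi'^2)\big|_S+\int_{-\delta}^0\phi'^2d\sigma\right)dp\leq C(1+\Lambda)\|\phi_0\|_*^2.\label{onS}\ee
By Lemma 1 there is a regular $\chi_0$ with $P_0\chi_0=-2\phi_0'$. Then $\chi=\chi_0+\int_0^p\phi\,dp$ is a solution and $T\chi=\phi$. Since $\ce[\chi_0]=2\int_0^\infty\phi_0'\chi_0\,d\sigma$, (\ref{pos}) gives $\ce[\chi_0]\leq C\|\phi_0\|_*^2$. This bounds $\chi_0(\delta)$ and the part of $\|\chi_0\|_*$ with $\sigma\geq\delta$. Lemma 2, applied to the time-independent function $\chi_0$ with $\sigma_1=\delta$, bounds the remaining part. Thus
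\[\|\chi_0\|_*^2\leq C(1+\Lambda)\|\phi_0\|_*^2.\]
Now apply (\ref{onS}) to $\chi$ and to $T^j\phi$, $j\geq0$. As $\Delta^NT^j\Phi$ is smooth for every $N$, the norms $\|T^j\phi|_{p=0}\|_*$ decrease faster than any power of $l$. The estimates may therefore be summed with any polynomial weight in $l$.\done

For $\sigma<0$ let $t=p-s$. The co-ordinate vector fields of the system $(p,w)$ are
\[\Lb=\partial_p|_w=T+\tfrac12W\partial_\sigma,\qquad L=\partial_w|_p=\tfrac12W\partial_\sigma.\]
In the co-ordinates $(s,t)$ we have $T=\partial_t$, and (\ref{wave}) becomes
\be 4L\Lb\phi=\phi_{,ss}-\phi_{,tt}=|W|(\Delta-q)\phi.\label{ext}\ee

\begin{lemma}
Let $\phi$ solve (\ref{ext}) for $s\geq0$ with data in $H^\infty(S)$. Then $\phi=O(1+s)$, and there are $b_1,b_2\in H^\infty(\mathbb R\times S^2)$ such that
\be \Lb\phi=b_1(p,\theta)+O\left((1+s)e^{-2\kappa s}\right),\qquad L\phi=b_2(w,\theta)+O\left((1+s)e^{-2\kappa s}\right).\label{asym}\ee
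These bounds hold in every Sobolev norm on the slices of constant $s$, and hence pointwise. The constants and the norms of $b_1,b_2$ are bounded by Sobolev norms of the data.
\end{lemma}

\pf Let $\ce_1(s)=\int\left(\phi_{,s}^2+\phi_{,t}^2+|W|(|\nabla_{S^2}\phi|^2+\phi^2)\right)dt\,d\Omega$. Since $d|W|/ds=W'|W|$,
\[\frac{d\ce_1}{ds}\leq\left(\max(W',0)+C|W|^{1/2}\right)\ce_1.\]
The coefficient is integrable, because $W'<0$ for large $s$. So $\ce_1$ is bounded, and the $L^2$ norm of $\phi$ is $O(1+s)$. The same holds for $Z\phi$. The right hand side of (\ref{ext}) is thus $O((1+s)e^{-2\kappa s})$ in every Sobolev norm. Integration along $L$ and along $\Lb$ gives (\ref{asym}).\done

Fix a smooth function $\eta(p)$ with $\eta=0$ for $p\leq0$ and $\eta=1$ for $p\geq1$. The solution at $(p,w)$ depends only on the data on $S$ at retarded times in $[-w,p]$. So multiplying the data by $\eta$ does not change the solution in $\{s\geq0,\ w\leq-1\}$. The homothety moves any compact subset of $\ch$ into $w<-1$, so it suffices to prove regularity there.

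\begin{theorem}
Assume (A1)--(A4). For every $\Phi\in X$, the functions $Z\Phi$ and $LZ\Phi$, and in particular $\Phi$ itself, extend continuously to $\ch$. Near any compact subset of $\ch$ they are bounded by continuous seminorms of $\Phi$.
\end{theorem}

\pf Apply Lemma 4 to the summed data of $\chi$ from Lemma 3, multiplied by $\eta$. For $s\geq0$ and $w<-1$ we obtain
\[\phi=\Lb\chi-L\chi=b_1(p,\theta)-b_2(w,\theta)+O\left((1+s)e^{-2\kappa s}\right).\]
As $b_1\in H^\infty$, it tends to zero uniformly as $p\to\infty$. Hence $\phi\to-b_2(w,\theta)$ locally uniformly. Lemma 4 applied to $\phi$ itself shows that $L\phi$ converges. Finally, $Z\phi$ is again a solution of (\ref{wave}), and $r$ is smooth and positive at $\ch$.\done

The flux $u^a\nabla_a\Phi$ measured by an observer crossing $\ch$ is therefore bounded if and only if $\partial_U\phi=-\kappa^{-1}e^{\kappa p}\Lb\phi$ is bounded along the world-line.

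\section{The flux on the Cauchy horizon in the absence of photon cones.}

We first convert decay on $S$ into regularity at $\ch$.

\begin{lemma}
Let $\Phi\in X$ and $\Gamma>0$, and suppose that the data of every $Z\phi$ on $S$ are $O(e^{-\Gamma p})$ as $p\to\infty$. If $\Gamma<\kappa$, then $\Phi$ is H\"older continuous up to $\ch$ with exponent $\Gamma/\kappa$. If $\Gamma>\kappa$, then $\Phi$ is $C^1$ up to $\ch$.
\end{lemma}

\pf Let $w\leq-1$. Cutting off the data before retarded time $-w-1$ and using Lemma 4, we find $|Z\phi|\leq C(1+s)e^{\Gamma w}$. By (\ref{ext}),
\be\Lb\phi(p,w)=\Lb\phi(p,-p)+\frac14\int_{-p}^w|W|(\Delta-q)\phi\,d\tilde w,\label{transport}\ee
and likewise for $Z\phi$. Hence
\[|\Lb Z\phi|\leq Ce^{-\Gamma p}\left(1+\int_0^s(1+\tilde s)e^{2(\Gamma-\kappa)\tilde s}d\tilde s\right).\]
For $\Gamma<\kappa$ this gives $|\partial_U\phi|\leq CU^{\Gamma/\kappa-1}$, which with Theorem 1 proves the first claim.

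For $\Gamma>\kappa$ it gives $|\Lb Z\phi|\leq Ce^{\Gamma w}(1+s)e^{-2\kappa s}$, and so $|Z\phi|\leq Ce^{\Gamma w}$. Multiply (\ref{transport}) by $e^{\kappa p}$ and let $p\to\infty$. The first term tends to zero. The integrand converges by Theorem 1 and is dominated by $Ce^{(\Gamma-\kappa)\tilde w}$. So $\partial_U\phi$ converges locally uniformly.\done

Without photon cones we have $W'>0$ on all of $[-\delta,\infty)$. The multiplier of Lemma 2 then works up to the axis, and gives an estimate which is uniform in $l$. Put $z=\sigma+z_0$, with $z_0\geq2$ so large that $zW'>W$ on $[-\delta,\infty)$. Then $(W/z)'\geq c$, and $(W/z)'\to1$ at the axis. Unlabelled norms are now in $L^2(-\delta,\infty)$.

\begin{lemma}
Suppose that there is no photon cone, and let $\Gamma>0$. There are $k\geq1$ and $C$ with the following property. If $\re\gamma\leq\Gamma$, $|\gamma|+l\geq C$, and $P_\gamma f=h$ with $f^{(j)}=O(z^{-j-1})$ for $j\leq k+2$, then
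\[\sum_{j\leq k+1}\|z^jf^{(j)}\|\leq C\sum_{j\leq k}\|z^jh^{(j)}\|.\]
\end{lemma}

\pf Write $A_j=\|z^jf^{(j)}\|$ and $\nu=k+\frac12$, and let $M$ be the sum on the right. Hardy's inequality states that
\be A_j\leq\frac{2}{2j+1}A_{j+1}.\label{hardy}\ee
It holds equally on any half-line $z\geq z_1$. Choose $k$ so that $\nu(W/z)'-2\Gamma/z\geq1$ everywhere.

Differentiating the equation $k$ times gives
\[Wf^{(k+2)}+\left((k+1)W'-2\gamma\right)f^{(k+1)}-\left(\Lambda-k(k+1)\right)f^{(k)}=h^{(k)}+{\cal R}.\]
Here ${\cal R}=\sum_{j\leq k}O(z^{j-k-1})f^{(j)}$, with coefficients independent of $l$ and $\gamma$. Multiply by $z^{2k+1}\bar f^{(k+1)}$ and integrate the real part. The boundary terms at the axis vanish, and the one containing $W(-\delta)$ has a favourable sign. Thus
\begin{multline}
\int\left(\nu\Big(\frac Wz\Big)'-\frac{2\re\gamma}{z}\right)\big|z^{k+1}f^{(k+1)}\big|^2d\sigma
+\left(\Lambda-k(k+1)\right)\left(\nu A_k^2+\tfrac12z^{2k+1}|f^{(k)}|^2\Big|_{-\delta}\right)\\
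\leq\int z^{2k+1}\big|h^{(k)}+{\cal R}\big|\,\big|f^{(k+1)}\big|\,d\sigma.\label{comm}
\end{multline}

Split the integrals at a large value $z_1$ of $z$. Let $I$ be the compact part, and let $\tilde A$ be the norm of $z^{k+1}f^{(k+1)}$ on the other part. On $z\geq z_1$ the first term is at least $(\nu-C/z_1)\tilde A^2$. By (\ref{hardy}), the term in $k(k+1)=\nu^2-\frac14$ is at least $-(\nu-\frac1{4\nu})\tilde A^2$, and the term in ${\cal R}$ is at most $C\tilde A^2/z_1$. For large $z_1$ this leaves at least $\tilde A^2/(8\nu)$.

On $I$, the terms in $k(k+1)$ and ${\cal R}$, including the boundary term, are bounded by $C\|f\|_{H^k(I)}A_{k+1}$. We conclude that
\be A_{k+1}^2+\Lambda A_k^2\leq CM^2+C\|f\|_{H^k(I)}^2.\label{garding}\ee
Since $\|f\|_{H^k(I)}\leq CA_k$, the last term is absorbed when $l$ is large. For the finitely many other $l$, the equation $2\gamma f'=P_0f-h$ gives
\[|\gamma|\left(\|f'\|+\|f'\|_{H^{k-1}(I)}\right)\leq C(A_{k+1}+M).\]
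Also $\sup|f|^2\leq2\|f\|\,\|f'\|$. So the last term of (\ref{garding}) is absorbed when $|\gamma|$ is large.\done

\begin{theorem}
Assume (A1)--(A4), and that there is no photon cone. Then there are only finitely many independent modes with $\re\gamma\leq\kappa$, counting all $l$, and each has $\re\gamma>0$. There is a finite dimensional space ${\cal Q}\subset X$, spanned by solutions of the form
\be r\Phi=e^{-\gamma p}\sum_ip^if_i(\sigma)\,Y_{lm}\label{gen}\ee
with these exponents, such that every $\Phi\in X$ is the sum of an element of $\cal Q$ and a solution which is $C^1$ up to $\ch$. All solutions are H\"older continuous up to $\ch$, with a common exponent.
\end{theorem}

\pf Lemma 6 with $h=0$ confines the modes with $\re\gamma\leq\kappa+1$ to bounded $|\gamma|+l$, and Lemma 1 shows that they are finite in number. For a mode with $\re\gamma\leq0$, the proof of Proposition 1 forces $f(0)=0$. The second exponent at $\sigma=0$ then has non-positive real part, so $f\equiv0$. Thus every mode has $\re\gamma>0$. Fix $\Gamma>\kappa$ such that no mode has $\kappa<\re\gamma\leq\Gamma$.

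For a multipole of $\phi$ put $\hat\phi=\int e^{\gamma p}\eta\phi\,dp$. The region $\sigma\geq-\delta$ is conformally stationary, with compact cross-section and space-like future boundary. By the standard energy estimates, any fixed number of derivatives of $\Phi$ grow there at most exponentially in $p$. So for sufficiently negative $\re\gamma$, the function $\hat\phi$ exists, lies in the class of Lemma 6, and satisfies
\[P_\gamma\hat\phi=h:=2\int_0^1e^{\gamma p}\,\eta_{,p}\,\phi'\,dp.\]
By Lemma 6 it coincides with the meromorphic solution of Lemma 1. At a pole, the leading Laurent coefficient is a mode.

The norms of $h$ decrease faster than any power of $l+|\im\gamma|$, uniformly for bounded $\re\gamma$. By Lemma 6, so do the data of $\hat\phi$ at $\sigma=-\delta$. We may therefore move the inversion contour to $\re\gamma=\Gamma$ and sum over multipoles.

The residues are regular solutions of the form (\ref{gen}), with bounded degree in $p$, so they lie in a finite dimensional space $\cal Q$. They are smooth at the axis. Indeed they are bounded with bounded gradient there, and so are weak solutions. They are also annihilated by a polynomial in the time-like field $T$, so elliptic regularity applies.

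The remainder satisfies the hypothesis of Lemma 5 with $\Gamma>\kappa$, and is thus $C^1$. The elements of $\cal Q$ satisfy it with some positive exponent, and are thus H\"older continuous.\done

So in this case a mode analysis is conclusive. The modes that matter are those which are regular at both the axis and $\pnc$ and have $-1<\re n\leq\kappa-1$. This range is not examined in \cite{NW}. The following condition excludes such modes.

\begin{corr}
Assume (A1)--(A4) with $\kappa<1$. Let $z=1+\sigma$, $q_1=q$ and $q_2=-q-2\mu$. Suppose that for $i=1,2$,
\be\inf_{\sigma\geq0}\left(\frac32\Big(\frac Wz\Big)'-\frac{2\kappa}{z}\right)>\frac23\sup_{\sigma\geq0}|q_i+2-W''|+\frac43\sup_{\sigma\geq0}|zq_i'|.\label{crit}\ee
Then every $\Phi\in X$ is $C^1$ up to $\ch$, and every observer crossing $\ch$ measures a finite flux.
\end{corr}

\pf The hypothesis gives $(W/z)'>0$, so there is no photon cone. Let $f$ be a mode with $l\geq1$ and $\re\gamma\leq\kappa$. Use (\ref{comm}) on $\sigma\geq0$ with $k=1$. Then $\Lambda-k(k+1)\geq0$ and ${\cal R}=(q+2-W'')f'+q'f$. By (\ref{hardy}), $A_1\leq\frac23A_2$ and $A_0\leq\frac43A_2$. So (\ref{crit}) with $i=1$ forces $f=0$.

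For $l=0$ the wave equation is $d(r^2{*d\Phi})=0$ on the $(p,\sigma)$ plane. Define $\tilde\Phi$ by $d\tilde\Phi=r^2{*d\Phi}$, with $\tilde\Phi=0$ on the axis. Then $d(r^{-2}{*d\tilde\Phi})=0$. Hence $\tilde\Phi/r$ satisfies the spherically symmetric form of (\ref{wave}) with the potential formed from $1/r$ in place of $r$. This potential is $2(1-\mu)-q=2+q_2$. If $r\Phi$ is a mode, then $\tilde\Phi/r=e^{-\gamma p}\tilde f$, with $\tilde f$ regular in the sense appropriate to $l=1$. The preceding argument with $i=2$ gives $\tilde f=0$ when $\re\gamma\leq\kappa$. Then $\Phi$ is constant and $\gamma=1>\kappa$, a contradiction. Thus ${\cal Q}=\{0\}$.\done

A flat interior has $W=z^2-1$ and $q=\mu=0$. The left side of (\ref{crit}) is then at least $5/6$ and the right side is zero. So the corollary covers an explicit neighbourhood of the flat interior, whatever the exterior with $\kappa<1$ may be.

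\section{The flux on the Cauchy horizon in the presence of a photon cone.}

We call a property {\em generic} if it holds on a countable intersection of dense open sets.

\begin{theorem}
Assume (A1)--(A4), and that there is a photon cone.

(a) For generic $\Phi\in X$, there is no point of $\ch$ near which $\Phi$ is H\"older continuous with any exponent, or has gradient in $L^{1+\epsilon}$ for any $\epsilon>0$. In particular $\Phi\notin H^1_{loc}$ near every point of $\ch$.

(b) For any given observer crossing $\ch$, the flux of a generic $\Phi\in X$ is unbounded.

Both statements also hold in the subspace of solutions whose Cauchy data are supported in a fixed, arbitrarily thin shell around the innermost photon cone.
\end{theorem}

\pf We construct a sequence of solutions whose radiation is concentrated in narrow bands of frequency, and show that this is incompatible with any H\"older estimate.

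(i) {\em Approximate bound states.} Let $\sigma_0$ be the largest critical point of $W$, so that $W''(\sigma_0)\geq0$. For $\sigma>0$ define $y$ by $dy=-d\sigma/W$ and $y(\sigma_0)=-1$, and put $t=p+y$. A multipole satisfies
\[\phi_{,tt}+{\sf H}\phi=0,\qquad {\sf H}=-\partial_y^2+V,\qquad V=W(\Lambda+q).\]
We take $l$ large. Then ${\sf H}$ is essentially self-adjoint in $L^2(dy)$, and it is non-negative by (\ref{pos}). The potential $V$ decays exponentially as $y\to\infty$.

With $\xi=y+1$ we have $W=W_0+\lambda^2\xi^2+O(\xi^3)$, where $W_0>0$ and $\lambda\geq0$. Put $K=\lambda\sqrt\Lambda$ if $\lambda>0$, and $K=l^{4/5}$ if $\lambda=0$. Let $\omega_l=(\Lambda W_0+K)^{1/2}$. Let $\varphi$ be $e^{-K\xi^2/2}$, multiplied by a fixed cut-off supported in a thin shell around $\xi=0$, and normalised in $L^2(dy)$. Up to rapidly decreasing errors,
\[({\sf H}-\omega_l^2)\varphi=\left((\Lambda\lambda^2-K^2)\xi^2+O(\Lambda|\xi|^3)+O(1)\right)\varphi.\]
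Since $\|\xi^j\varphi\|=O(K^{-j/2})$, the norm of this is $O(l^{4/5})$ in both cases. By Chebyshev's inequality, at least half of the spectral measure of $\varphi$ for ${\sf H}^{1/2}$ lies in
\[J_l=\{|\omega-\omega_l|\leq Cl^{-1/5}\}.\]

Let $\phi$ have data $\phi=0$, $\phi_{,t}=\varphi$ on the shell at $t=0$, and zero data on the rest of a Cauchy surface. Let $Y_l$ be the Legendre harmonic equal to $1$ at a pole to be chosen, and put $\Phi_l=\phi Y_l/r\in X$. Each continuous seminorm of $\Phi_l$ grows at most polynomially in $l$. For $p\leq0$, the function $\phi$ vanishes on $\sigma\leq0$ and on the part $t\geq0$ of the interior. So Lemma 4 applies without a cut-off. Write
\[a(p)=\phi(p,0),\qquad b(p)=\lim_{s\to\infty}\Lb\phi.\]
Both are square integrable and vanish for $p\leq0$. A hat will now denote the transform $\int e^{i\omega p}(\cdot)\,dp$.

(ii) {\em The spectrum on $\pnc$.} For $\im\omega>0$ we have $\int_0^\infty e^{i\omega t}\phi\,dt=({\sf H}-\omega^2)^{-1}\varphi=:u_\omega$. Conservation of energy, (\ref{pos}) and the support of $\phi$ give $|\phi|\leq C_l\,p^{1/2}$. By dominated convergence, $e^{-i\omega y}u_\omega\to\hat a(\omega)$ as $y\to\infty$. So for large $y$, $u_\omega$ is $\hat a(\omega)$ times the Jost solution asymptotic to $e^{i\omega y}$.

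For real $\omega\neq0$ the Jost solution carries a non-zero current, so it is independent of the real solution which vanishes at the axis. Hence $u_\omega$ extends continuously to such $\omega$. Green's identity gives $\im\int\varphi\,u_\omega\,dy=\omega|\hat a|^2$. By Stone's formula, the spectral measure of $\varphi$ on $\omega>0$ is $\frac2\pi|\omega\hat a|^2d\omega$. Thus
\be\int_{J_l}|\omega\hat a|^2d\omega\geq\frac\pi4,\qquad\int_0^\infty|\omega\hat a|^2d\omega\leq\frac\pi2.\label{spec}\ee

(iii) {\em Transmission through the exterior.} For $\sigma<0$ let $f$, $B_1$, $B_2$ be the transforms of $\phi$, $\Lb\phi$, $L\phi$ at fixed $\sigma$. With a dot for $d/ds$, they satisfy
\[B_1-B_2=-i\omega f,\qquad\dot f=2B_2,\qquad\dot B_1=\tfrac12Vf.\]
By (\ref{onS}), $f\in H^1(-\delta,0)$ for almost every $\omega$, with $f(0)=\hat a$. The equation $P_{i\omega}f=0$ shows that $2B_2=Wf'$ has a limit at $\sigma=0$. This limit is zero because $f'\in L^2$.

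The system implies that $|B_1|^2-|B_2|^2$ is constant, as in the black hole interior \cite{CH}. So $|B_1|\geq|\omega\hat a|$. It also implies that
\[{\cal G}=|B_1|^2+|B_2|^2-\tfrac12V|f|^2\qquad\hbox{satisfies}\qquad\dot{\cal G}=-\tfrac12\dot V|f|^2.\]
For large $l$ we have $V\leq0$ in the exterior, so $\omega^2|f|^2\leq2{\cal G}$ and $|\dot{\cal G}|\leq\omega^{-2}|\dot V|{\cal G}$. The total variation of $V$ on $[\sigma_c,0]$ is $O(l^2)$, and $\omega_l\geq cl$. Hence ${\cal G}\leq C|\omega\hat a|^2$ for $|\omega-\omega_l|\leq1$. By Lemma 4, $B_1\to\hat b$ in $L^2$ as $s\to\infty$. Now (\ref{spec}) gives
\be\sup_{J_l}|\hat b|\geq c\,l^{1/10},\qquad\int_{|\omega-\omega_l|\leq1}|\hat b|^2d\omega\leq C.\label{peak}\ee

(iv) {\em There is no bound of the form}
\be|b(p)|\leq Cl^Ne^{-\alpha p}\quad(p\geq0),\qquad\alpha>0.\label{false}\ee
Such a bound would give $|\hat b^{(j)}|\leq C_jl^N$ for every $j$. On $|\omega-\omega_l|\leq1$, the Gagliardo--Nirenberg inequality and the second part of (\ref{peak}) would then give
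\[\sup|\hat b|\leq C_j\|\hat b\|_{L^2}^{1-1/(2j)}\|\hat b\|_{H^j}^{1/(2j)}\leq C_jl^{N/(2j)}.\]
For $j>5N$ this contradicts the first part of (\ref{peak}).

(v) {\em Genericity.} Let $\mathfrak m$ be a measure on $\ch$ which is either a point mass, or $dw\,d\Omega$ on the product of a bounded interval and a disc. For $0<\alpha<\kappa$ and $\Psi\in X$ define
\[{\sf N}(\Psi)=\sup_{p\geq p_1}e^{\alpha p}\int\big|r\Psi(p,w,\theta)-r\Psi|_{\ch}(w,\theta)\big|\,d\mathfrak m,\]
with $p_1\geq0$ so large that $s\geq0$ throughout. By Theorem 1 this is a supremum of continuous seminorms. By the Banach--Steinhaus theorem, either ${\sf N}=\infty$ generically, or ${\sf N}$ is bounded by a continuous seminorm.

Suppose the latter. Take $\Psi=(T\phi)Y_l/r$, with the pole at the centre of the disc or at the point mass. Bernstein's inequality gives $Y_l\geq\frac12$ within an angle $1/(2l)$ of the pole, so $\int|Y_l|\,d\mathfrak m\geq cl^{-2}$. By Lemmas 3 and 4, on the support of $\mathfrak m$ and for some $N$,
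\[T\phi(p,w)-T\phi|_\ch(w)=b(p)+O(l^Ne^{-\alpha p}),\qquad b=O(l^N).\]
Since ${\sf N}(\Psi)$ grows at most polynomially in $l$, we obtain (\ref{false}), contrary to (iv). So ${\sf N}=\infty$ generically. The functions $\Psi$ have data in the shell, so the same argument applies in that subspace.

If $\Phi$ is H\"older continuous near a point of $\ch$, then ${\sf N}(\Phi)<\infty$ for some rational $\alpha$ and some interval and disc from fixed countable bases. The same is true if the gradient is in $L^{1+\epsilon}$, by integration in $U$ and H\"older's inequality. A countable intersection gives (a).

If an observer measures a bounded flux, then $r\Phi$ is a Lipschitz function of $U$ along the world-line. The derivatives in $w$ and $\theta$ are bounded by Theorem 1, so ${\sf N}(\Phi)<\infty$ for the point mass at the crossing point. This gives (b).\done

It remains to see that the energy conditions allow this case.

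\begin{prop}
There are smooth space-times of the form (\ref{bondi}) which satisfy (A1)--(A4), obey the dominant energy condition everywhere, have $G_{,x}(x_c)<0$, and contain a photon cone.
\end{prop}

The proof is in the appendix. On these space-times the solutions of Theorem 3 are smooth across $\pnc$, and so have finite flux there, but their flux at $\ch$ is unbounded.

\section{Conclusions}

Under (A1)--(A4), scalar radiation from regular data always has finite amplitude at the Cauchy horizon. Theorems 2 and 3 show that all waves are H\"older continuous there exactly when $W$ has no critical point inside $\pnc$. In that case finiteness of the flux is a finite dimensional question. Otherwise the flux generically diverges. The dominant energy condition does not prevent this, and the cause lies inside the past null cone of the singularity, where an analysis of the exterior alone cannot detect it.

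Some questions remain. We have assumed a smooth metric, which excludes Christodoulou's solutions, and we have not treated the degenerate case $\kappa=0$. We do not know whether the flux can diverge in the absence of a photon cone under the dominant energy condition. The matter in our examples is constrained, as in \cite{NW}, only by that condition, so it would be useful to know which specific matter models admit photon cones. Finally, $\Phi$ is a test field, and its back-reaction has not been considered.

\appendix
\section{Photon cones and the dominant energy condition}

We construct a static ultracompact body and let it contract slowly. Let $\ell$ and $n$ be future-pointing radial null vectors with $g(\ell,n)=-2$. A spherically symmetric energy-momentum tensor ${\sf T}$ with tangential pressure $p_\perp$ obeys the dominant energy condition if
\begin{gather}
{\sf T}(\ell,\ell)\geq0,\qquad{\sf T}(n,n)\geq0,\label{d1}\\
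{\sf T}(\ell,n)\geq0,\qquad\sqrt{{\sf T}(\ell,\ell){\sf T}(n,n)}+{\sf T}(\ell,n)\geq2|p_\perp|.\label{d2}
\end{gather}
Indeed, when both terms in (\ref{d1}) are positive, a boost makes them equal and $\sf T$ diagonal, and these become the usual inequalities. The other cases are limits. For the metric (\ref{bondi}), with $F=\frac12(1-\mu)$, the conditions (\ref{d1}) are \cite{NW}
\be x\psi_{,x}\leq0,\qquad F_{,x}+xF^2e^\psi\psi_{,x}\leq0.\label{nec}\ee

\subsection{The static metric}

Here a dot denotes $\rho\,d/d\rho$. Put
\[\zeta=(1+\rho^2)^{-1/2},\qquad\mu=\tfrac34(1-\zeta),\qquad D=\mu+\dot\mu=\tfrac34(1-\zeta^3).\]
Then $\dot D=\frac94\zeta^3(1-\zeta^2)$. Choose a smooth function $\vartheta(\rho)$ with $0\leq\dot\vartheta\leq\frac14$, equal to $0$ for $\rho\leq10$ and to $1$ for $\rho\geq\rho_1$. Define
\[g_0=-(1-\mu)e^{2\psi}d\bar v^2+2e^\psi d\bar v\,d\rho+\rho^2d\Omega^2,\qquad\dot\psi=\frac{(1-\vartheta)D}{2(1-\mu)},\quad\psi(0)=0.\]
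Near $\rho=0$, $\mu$ and $\psi$ are smooth functions of $\rho^2$ which vanish at $\rho=0$. So $g_0$ is smooth at the axis, with static time $\bar v-\rho_*$, where $\rho_*=\int_0^\rho e^{-\psi}(1-\mu)^{-1}d\rho$.

By the Einstein and Tolman--Oppenheimer--Volkoff equations, the density and the radial and tangential pressures, each multiplied by $8\pi\rho^2$, are $D$, $-\vartheta D$ and $Q$, where
\[\frac QD=-\frac{\dot\vartheta}2-\vartheta\frac{\dot D}{2D}+(1-\vartheta)\frac{\mu-\vartheta D}{4(1-\mu)}.\]
We have $0\leq\mu,D\leq\frac34$, and $0\leq\dot D/(2D)\leq\frac34$ for $\rho\geq10$. Hence $|Q|\leq\frac78D$, and (\ref{d2}) holds strictly everywhere. For $\rho\leq10$, including the axis, the density strictly exceeds the modulus of each pressure.

For $\rho\leq10$ we also have
\be\rho\frac{d}{d\rho}\log\frac{(1-\mu)e^{2\psi}}{\rho^2}=\frac{3\mu-2}{1-\mu}.\label{ring}\ee
This is negative at $\rho=8$ and positive at $\rho=10$.

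\subsection{The self-similar metric}

Let $\chi(\rho)$ be a smooth cut-off, equal to $0$ near $\rho=0$ and to $1$ for $\rho\geq1$. For $\epsilon>0$ set
\[g_\epsilon=e^{-2\epsilon\tau}\left(g_0-2\epsilon\chi\rho e^\psi d\bar v^2\right),\qquad\tau=\bar v-(1-\chi)\rho_*.\]
This metric is smooth at the axis and has the homothety $T=\epsilon^{-1}\partial_{\bar v}$. It converges smoothly to $g_0$ on compact sets as $\epsilon\to0$.

For $\rho\geq1$, the substitution $v=-\epsilon^{-1}e^{-\epsilon\bar v}$, $r=\rho e^{-\epsilon\bar v}$ turns $g_\epsilon$ into (\ref{bondi}), with the same $\mu$ and $\psi$ and with
\[\rho=-\frac1{\epsilon x},\qquad\zeta=-\frac{\epsilon x}{\sqrt{1+\epsilon^2x^2}}.\]
For $\rho\geq\rho_1$, $\psi$ is a constant $\psi_1$. The last formula, with $\psi=\psi_1$, therefore extends the metric smoothly to all $x\geq0$.

\subsection{Verification}

For $\rho\leq1$ the dominant energy condition is strict at $\epsilon=0$. By continuity and self-similarity it holds there for small $\epsilon$. In the rest of the space-time $F_{,x}<0$ and $x\psi_{,x}=-\dot\psi\leq0$, so (\ref{nec}) holds for every $\epsilon$. For $1\leq\rho\leq\rho_1$, the strict inequalities (\ref{d2}) persist for small $\epsilon$.

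In the remaining region $\psi$ is constant, and the Einstein equations give exactly
\[8\pi r^2\,{\sf T}(\ell,n)=\tfrac32(1-\zeta^3),\qquad8\pi r^2p_\perp=-\tfrac98\zeta^3(1-\zeta^2).\]
So (\ref{d2}) follows from $3|\zeta|^3(1-\zeta^2)\leq2(1-\zeta^3)$. For $-1<\zeta<0$ the left side is at most $\frac34$. For $0\leq\zeta<1$ the inequality reads $3\zeta^3(1+\zeta)\leq2(1+\zeta+\zeta^2)$, and $6\zeta^3$ lies between the two sides. The dominant energy condition thus holds everywhere.

For $\rho\geq1$ and on $x=0$ we have $g^{ab}\nabla_ar\nabla_br=1-\mu\geq\frac14$. For $\rho\leq1$ this quantity is positive by continuity. This gives (A3).

On bounded intervals of $x$ we have $G=\frac18e^{\psi_1}+O(\epsilon)$, and $G_{,x}$ is negative and $O(\epsilon)$. So $xG=1$ has a first positive root $x_c=8e^{-\psi_1}+O(\epsilon)$, and (\ref{dict}) gives $0<\kappa<1$ and $W'(0)=2$. A constant rescaling makes $v$ agree with proper time on the axis, as in \cite{NW}.

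Finally, in the interior
\[\epsilon^2W=\rho^{-2}\left((1-\mu)e^{2\psi}+2\epsilon\chi\rho e^\psi\right)>0.\]
This completes (A2) and (A4). By (\ref{ring}), for small $\epsilon$ the derivative of $W$ changes sign between $\rho=8$ and $\rho=10$. There is thus a photon cone, and Proposition 2 is proved.\done

\end{document}
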